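# Exactly one cage: an elementary proof of the Liu–Zhou midscription theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Zhou proved that a polyhedron of given combinatorial type, with all edges tangent to a given smooth strictly convex body, exists and is unique once three contact points on one face are prescribed. We give a short proof from Euler's formula and the implicit function theorem. It uses no Teichmüller theory, uniformization, intersection theory or packing theorem. The body need only be $C^1$.

## 1. Introduction

An *egg* is a compact strictly convex body $K\subset\mathbb R^3$ with $C^1$ boundary. Fix a convex polyhedron $P$ with vertex, edge and face sets $V,E,F$. Fix also three distinct *marked* edges $e_1,e_2,e_3$ of a face $f_0$.

A convex polyhedron in $\mathbb{RP}^3$ is a projective image of a convex 3-polytope, so it may cross the plane at infinity. A *cage* around $K$ is such a polyhedron, labelled by a combinatorial equivalence with $P$, in which each edge $e$ is tangent to $K$ at a *contact point* $p_e\in e$.

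**Theorem.** *Let $K$ be an egg and let $p_1,p_2,p_3\in\partial K$ be distinct. Let $H$ be either closed half-space bounded by their plane. There is exactly one cage around $K$ with $p_{e_i}=p_i$ for $i=1,2,3$ and with all contact points in $H$.*

This is the main theorem of Liu and Zhou [LZ, Theorem 0.2], with two conventions made explicit.

* **Orientation.** Choosing $H$ amounts to choosing whether the equivalence with $P$ preserves or reverses orientation. A choice is necessary: for the ball, inversion in the circle through $p_1,p_2,p_3$ gives a second solution.
* **Polyhedra in $\mathbb{RP}^3$.** In [LZ], a midscribed polyhedron is a point of "$Z_P\cap Z_K$". This is a system of face planes that are concurrent at each vertex and cut from $\partial K$ a packing of caps whose contact graph is dual to $P$. Lemma 2 shows that these systems are exactly our cages. Incidences and tangency of the edge lines alone would not give uniqueness: the great stellated dodecahedron has the incidences of the dodecahedron, and both have a midsphere.

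### Previous work

For the ball, this is the Koebe–Andreev–Thurston theorem in primal–dual form; see [BS, FR]. Schramm [Sc] proved that every smooth strictly convex body has a cage in $\mathbb R^3$. When the curvature is positive, he also showed that the cages form a 6-manifold. See the surveys [Bo, Ro].

The only proof of the Theorem that I know is that of [LZ]. It parametrizes cap packings by a Teichmüller space, using Schramm's general packing theorems, Rodin–Sullivan approximation and the fixed point index. It then computes an intersection number from the ball case and Schramm's transversality theorem. Both of these are cited without proof, the latter in a modified form.

### What is new

We write the normalized problem as one square system of equations in the vertices and face planes. A solution of the linearized system is encoded by one real function on the vertex–face incidences of $P$. A weighted Euler count shows that this function vanishes (Lemma 3). Curvature never enters.

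It follows that the number of normalized cages does not depend on the egg (§4). This number is at least one for one egg and at most one for another (§5). A reader who accepts the classical theorem for the ball can skip §5.

Several ideas are borrowed. Deforming the egg and proving non-degeneracy along the way is Schramm's strategy, and sign counting goes back to Cauchy. Carrying uniqueness over from the ball, and excluding collapse by Lemma 1, are as in [LZ]. Lemma 6 combines the usual angle equation [BS, FR] with a maximum principle that Rohde [Ro] attributes to Schramm.

Besides Euler's formula, we use three textbook facts about the graph of a convex 3-polytope:

* It is simple and 3-connected [Zi].
* The vertices in a closed half-space span a connected subgraph. (Follow increasing edges to the top face.)
* It has the same facial cycles in every embedding in the sphere (Whitney [Wh]).

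## 2. Three descriptions of a cage

Identify $q\in\mathbb R^3$ with $(1,q)\in\mathbb R^4$, so that linear forms on $\mathbb R^4$ are affine functions on $\mathbb R^3$. For $p\in\partial K$, let $T_p$ be a form that vanishes on the tangent plane at $p$ and is negative on $K\setminus\{p\}$. Write $T_e$ for $T_{p_e}$.

A *configuration* $(x,y)$ consists of points $x_v\in\mathbb{RP}^3$ for $v\in V$, and nonzero forms $y_f$ for $f\in F$, taken up to positive factors. Configurations form a compact manifold $M=(\mathbb{RP}^3)^V\times(S^3)^F$. The incidence equations are
$$y_f(x_v)=0\qquad(v\in f).\tag{1}$$

The *cap* of $f$ is $D_f=\{q\in\partial K: y_f(q)\ge0\}$. It is *proper* if the plane $y_f=0$ meets the interior of $K$. Two caps *overlap* if both forms are positive at some point of $K$. That point can be taken on $\partial K$, by moving along a line on which both forms are constant.

**Lemma 1.** *At a common point of two proper non-overlapping caps, both forms vanish. Three proper, pairwise non-overlapping caps have no common point.*

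*Proof.* Every point of a proper cap is a limit of points of $K$ where its form is positive. This gives the first claim.

Suppose three such caps share a point $q$. In the tangent plane at $q$, each form is positive on an open half-plane with $q$ on its boundary. Two of these three half-planes share a ray from $q$. Tilted slightly towards $K$, the ray enters $K$, because $\partial K$ is $C^1$. So two of the caps overlap. ∎

**Lemma 2.** *For a configuration satisfying (1), the following are equivalent.*

**(A)** *For each edge $e=f\cap g$, the planes of $f$ and $g$ share a line tangent to $K$ at a point $p_e$, and $y_h(p_e)<0$ for all other faces $h$.*

**(B)** *The caps are proper, no two overlap, and the caps of adjacent faces meet.*

*These configurations correspond bijectively to cages, through the cone $C=\{z\in\mathbb R^4: y_f(z)\le0\text{ for all }f\}$. The caps of non-adjacent faces are disjoint. If the $x_v$ are represented by vectors in $C$, then for each edge $e=uv=f\cap g$,*
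$$p_e=\lambda x_u+\mu x_v,\qquad T_e=\alpha y_f+\beta y_g,\qquad\text{with }\lambda,\mu,\alpha,\beta>0.\tag{2}$$

*Proof.* **A cage gives (A) and (2).** Let $C$ be one of the two opposite cones over the cage, with facet inequalities $y_f\le0$. No contact point is a vertex, since all edges at that vertex would then lie in one tangent plane. So for each edge $e$ there is a sign $\epsilon_e$ such that $\epsilon_ey_h(p_e)<0$ for all $h\not\supset e$.

The tangent plane at $p_e$ contains $e=f\cap g$, so $T_e=\alpha y_f+\beta y_g$ for some reals $\alpha,\beta$. For every other edge $d$ of $f$,
$$0>T_e(p_d)=\beta\,y_g(p_d),$$
so $\epsilon_d=\operatorname{sgn}\beta$. Thus any two edges of a face have the same sign (take a third edge as $e$). Hence all the signs agree, and exactly one choice of $C$ makes them positive. This gives (A) and (2).

**(A) gives a cage.** Every $y_f$ is negative at the vector $o=\sum_e p_e$. Rescale so that $y_f(o)=-1$, and let $R$ be the convex hull of the $y_f$ in this affine 3-space.

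Regard $p_e$ as a function on $R$. It is nonpositive and vanishes exactly on $[y_f,y_g]$. For two edges $d,e$ of $f$, the function $p_d+p_e$ vanishes at $y_f$ and is negative at every other $y_h$. So the graph of $R$ contains the dual graph of $P$ as a spanning subgraph. In particular $\dim R=3$.

By Whitney's theorem, this subgraph cuts $\partial R$ into regions indexed by $v\in V$, each bounded by the cycle $(y_f)_{f\ni v}$. A facet of $R$ in the region of $v$ has all its vertices on that cycle. By (1), it lies in the plane $\{y:y(x_v)=0\}$. So each region is a single facet, and $R$ is combinatorially dual to $P$. The polar cone $C$ therefore has type $P$, with vertices $x_v$ and with $p_e$ on the edge $e$.

**(A) implies (B).** Each face plane contains distinct points of $\partial K$, so the caps are proper. Suppose $q$ lies in two caps. The vertices $y_f$ of $R$ with $y_f(q)\ge0$ span a connected subgraph, so two of them belong to faces sharing an edge $e$. By (2), $T_e(q)\ge0$, so $q=p_e$. By (A), only the two caps at $e$ contain $p_e$, and their forms vanish there.

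**(B) implies (A).** For $e=f\cap g$, take $p_e\in D_f\cap D_g$. By Lemma 1, $y_f$ and $y_g$ vanish at $p_e$, and all other forms are negative there. The two planes are distinct, since $y_f(p_d)=0>y_g(p_d)$ for another edge $d$ of $f$. Their common line misses the interior of $K$, because the caps do not overlap. So it is tangent at $p_e$. ∎

From now on we identify cages with these configurations.

## 3. The sign count

**Lemma 3.** *Let $(x,y)$ be a cage, with notation as in (2). Suppose vectors $\dot x_v$ and forms $\dot y_f$ satisfy $\dot y_{f_0}=0$ and*
$$\begin{aligned}
y_f(\dot x_v)+\dot y_f(x_v)&=0&&\text{for }v\in f,\\
T_e(\lambda\dot x_u+\mu\dot x_v)&=0&&\text{for unmarked }e=uv,\\
T_e(\dot x_u)=T_e(\dot x_v)&=0&&\text{for marked }e=uv.
\end{aligned}\tag{3}$$
*Then $\dot x_v\in\mathbb Rx_v$ and $\dot y_f\in\mathbb Ry_f$ for all $v$ and $f$.*

*Proof.* Consider the graph with *nodes* $V\cup F$ and a *link* $vf$ whenever $v\in f$. It has $|E|+2$ nodes. It cuts the sphere into quadrilaterals $ufvg$, one for each edge $e=uv=f\cap g$. Label each link by
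$$s(vf)=y_f(\dot x_v)=-\dot y_f(x_v).$$
Call a node or quadrilateral *dead* if $s$ vanishes on all its links, and *live* otherwise. The vertices of $f$ span $\ker y_f$, and the forms of the faces at $v$ have common kernel $\mathbb Rx_v$. So it suffices to show that every node is dead. We use three facts.

1. Around a node, the labels are, up to positive factors, the values of an affine function at the successive vertices of a convex polygon. The polygon is a face of the cage or of $R$.
2. The node $f_0$ and the three marked quadrilaterals are dead. Indeed, for a marked edge $uv=f_0\cap g$ we have $s(uf_0)=0$ and $\alpha s(uf_0)+\beta s(ug)=0$, and likewise for $v$.
3. A live quadrilateral has both a positive and a negative link. Indeed, (2) and (3) give
$$\lambda\alpha\,s(uf)+\lambda\beta\,s(ug)+\mu\alpha\,s(vf)+\mu\beta\,s(vg)=0.$$

Give each corner of each quadrilateral the weight $\frac12|\operatorname{sgn}s-\operatorname{sgn}s'|$, where $s,s'$ are the labels of its two links. Make one exception: a corner with $s=s'=0$ at a live node gets weight $1$.

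The total weight at a dead node is $0$. At a live node it is at most $2$, by fact 1. Indeed, if the affine function vanishes on a side of the polygon, the total is $\frac12+1+\frac12$. Otherwise the total is the number of its zeros on the boundary of the polygon.

Let $n$ be the number of dead nodes, and let $w_e$ be the total weight in the quadrilateral of $e$. Then $\sum_e w_e\le2(|E|+2-n)$, that is,
$$\sum_e(w_e-2)\le4-2n.\tag{4}$$
A live quadrilateral has $w_e-2\ge0$, by fact 3. A dead quadrilateral with $k$ dead nodes has $w_e-2=2-k$. By fact 2, $n\ge1$.

Suppose $n\le2$. Then no term in (4) is negative. If $n=1$, the marked quadrilaterals contribute $3$, contradicting (4). If $n=2$, the dead node other than $f_0$ lies in at most two marked quadrilaterals. A remaining one contributes $1$, again contradicting (4).

So $n\ge3$. In each quadrilateral with $k\ge3$ dead nodes, draw one diagonal between two dead nodes. This creates $k-2$ triangles whose three nodes are dead. By (4), there are at least $2n-4$ such triangles in all.

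The dead nodes, the links between them and these diagonals form a simple plane graph on $n$ vertices. By Euler's formula it has at most $2n-4$ regions. So the triangles are all of its regions, and there is no room for a live node. ∎

## 4. The number of cages does not depend on the egg

Choosing $H=\{y_{f_0}\le0\}$ means choosing a sign $\sigma$ in
$$y_{f_0}=\sigma\det(p_1,p_2,p_3,\,\cdot\,).\tag{5}$$
Fix $\sigma$. Call a cage *normalized* if it satisfies (5) and $p_{e_i}=p_i$ for $i=1,2,3$.

**Proposition 4.** *The number $N_\sigma$ of normalized cages is finite, and depends neither on $K$ nor on $(p_1,p_2,p_3)$.*

*Proof.* Translate two given eggs $K_0,K_1$ so that the origin is interior to both. Let $\gamma_0,\gamma_1$ be their gauge functions. A convex body around the origin is an egg exactly when its gauge is $C^1$ away from the origin and strictly convex on lines that miss the origin. So $\gamma_t=(1-t)\gamma_0+t\gamma_1$ is the gauge of an egg $K_t$.

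Let $\Omega$ be the space of tuples $(t,p_1,p_2,p_3)$ with $t\in[0,1]$ and distinct $p_i\in\partial K_t$. It is connected, as radial projection to the sphere shows. Let $X\subset\Omega\times M$ be the set of normalized cages.

**Step 1: $X$ is closed.** Take a sequence in $X$ converging in $\Omega\times M$. Pass to a subsequence so that each contact point converges, to a point $p_e\in\partial K_t$. In the limit, (1) and (5) hold, $p_{e_i}=p_i$, and $y_f(p_e)=0$ for $e\subset f$. No two limit caps overlap, since overlapping is an open condition. By Lemma 2(B), it remains to show that all caps are proper.

Suppose not. In the dual graph, let $S$ be a connected component of the faces with improper caps. The plane of such a face meets $K$ in a single point. So all edges of all faces in $S$ have the same point $p_e=q$.

Every face outside $S$ and adjacent to $S$ has a proper cap containing $q$. By Lemma 1, there are at most two such faces. Since the dual graph is 3-connected, $S$ contains all faces but at most two. The cap of $f_0$ is proper by (5). So at least two of the three faces across $e_1,e_2,e_3$ from $f_0$ lie in $S$. Then two of the $p_i$ equal $q$, a contradiction.

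**Step 2: near each of its points, $X$ is the graph of a continuous map from an open subset of $\Omega$ to $M$.** For $z=(z_0,z')\in\mathbb R\times\mathbb R^3$, put
$$\phi_t(z)=\gamma_t(z')-z_0.$$
The set $\{\phi_t\le0\}$ is the cone over $K_t$. At a positive multiple of $p\in\partial K_t$, the differential of $\phi_t$ serves as $T_p$.

Fix a point of $X$, with vertex vectors in $C$. For an edge $uv$ and nearby data, define
$$\tau_t(x_u,x_v)=\min_{0\le\theta\le1}\phi_t\big((1-\theta)x_u+\theta x_v\big).$$
The line $x_ux_v$ misses the origin of $\mathbb R^3$, so $x_u',x_v'$ are linearly independent. The function being minimized is therefore strictly convex in $\theta$. Its minimizer is unique, and hence continuous in the data. At the given cage, the minimum is $0$ and the minimizer is $\mu/(\lambda+\mu)\in(0,1)$.

An increment of $\tau_t$ lies between the increments obtained by freezing $\theta$ at the old and at the new minimizer. So $\tau_t$ is differentiable, and its derivative is computed with $\theta$ frozen (Danskin's rule). This derivative is continuous in $(t,x_u,x_v)$. At the given cage it is a positive multiple of $T_e(\lambda\dot x_u+\mu\dot x_v)$.

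Define $y_{f_0}$ by (5). Let every other $y_f$, and every $x_v$, vary in an affine hyperplane through its initial value and transverse to it. This gives $3(|V|+|F|-1)=3|E|+3$ unknowns. Impose
$$\begin{aligned}
y_f(x_v)&=0&&\text{for }v\in f,\\
\tau_t(x_u,x_v)&=0&&\text{for unmarked }uv,\\
T_{p_i}(x_u)=T_{p_i}(x_v)&=0&&\text{for }uv=e_i.
\end{aligned}\tag{6}$$
These are $2|E|+(|E|-3)+6=3|E|+3$ equations.

Nearby normalized cages satisfy (6). Conversely, take a nearby solution of (6). Each unmarked edge line is tangent to $K_t$ at the minimizing point, which is close to the old contact point. The line of $e_i$ is the intersection of the plane (5) with the tangent plane at $p_i$, so it is tangent at $p_i$. The strict inequalities in Lemma 2(A) persist. So the solution is a normalized cage.

The linearization of (6) in the unknowns is (3). By Lemma 3 and the choice of hyperplanes, it is injective, and hence invertible. The equations and their derivatives in the unknowns are jointly continuous in the unknowns and the parameter in $\Omega$. The implicit function theorem with a continuous parameter now proves Step 2.

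**Conclusion.** Each fibre of $X\to\Omega$ is compact and discrete, hence finite. Since $X$ is closed and $M$ is compact, nearby fibres lie on the finitely many local graphs through it. So the size of the fibre is locally constant, and hence constant on $\Omega$. ∎

## 5. Two special eggs

**Lemma 5.** *$N_\sigma\ge1$.*

*Proof.* We fit an egg to $P$ itself. Let $p_e$ be the midpoint of $e$. Let $\nu_e$ be the outer unit normal of a supporting plane that meets $P$ exactly in $e$. For large $\rho$, the ball $B_e$ with radius $\rho$ and centre $p_e-\rho\nu_e$ has all the other midpoints in its interior.

Let $L$ be the intersection of the concentric balls of radius $\rho-\varepsilon$. Take $\varepsilon>0$ so small that $L$ contains every point $p_e-\varepsilon\nu_e$. Let $K$ be the closed $\varepsilon$-neighbourhood of $L$. It is strictly convex, being a Minkowski sum of strictly convex sets. Its boundary is $C^1$, since each boundary point lies on a ball contained in $K$.

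As $p_e\in K\subset B_e$, the polyhedron $P$ is a cage around $K$. This settles one sign $\sigma$. The mirror image settles the other. ∎

**Lemma 6.** *$N_\sigma\le1$.*

*Proof.* Let $K$ be the unit ball, with $T_q(z)=\langle q,z'\rangle-z_0$.

**The circle pattern.** Given a cage, assign to each vertex the round cap $D_v=\{q\in\partial K:T_q(x_v)\ge0\}$. By (2), $p_e$ lies on $\partial D_v$ if $v\in e$, and outside $D_v$ otherwise.

Like face caps, two vertex caps meet only at contact points. Indeed, the vertices with $T_q(x_v)\ge0$ span a connected subgraph. If it contains an edge $e$, then $T_q(p_e)\ge0$, so $q=p_e$.

For $v\in e\subset f$, the circle $\partial D_f$ is tangent to $e$ at $p_e$, while $\partial D_v$ is perpendicular to $e$ there. So the circles of linked nodes $a\sim b$ cross orthogonally at two contact points. For fixed $a$, the arcs $\partial D_a\cap D_b$ with $b\sim a$ have disjoint interiors and form a closed chain. Hence they tile $\partial D_a$.

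Project stereographically from $p_1$. The caps of the four nodes at $e_1$ become half-planes, to which we assign radius $\infty$. Call the other nodes *finite*. Their caps become discs, of radii $r_a$. For finite $a$, the arc $\partial D_a\cap D_b$ has angle $2\arctan(r_b/r_a)$. Therefore
$$\sum_{b\sim a}\arctan(r_b/r_a)=\pi.\tag{7}$$

The finite nodes span a connected graph. Indeed, the graph of $P$ stays connected when the ends of $e_1$ are deleted, each remaining edge lies in a finite face, and each face has a finite vertex.

**Two cages have proportional radii.** Take two normalized cages, with radii $r$ and $\tilde r$. Let $a$ maximize $\tilde r_a/r_a$ among finite nodes. Then $\tilde r_b/\tilde r_a\le r_b/r_a$ for all $b\sim a$, and (7) forces equality. By connectedness, $\tilde r_a/r_a$ is constant. So corresponding arcs have equal angles.

**They coincide.** Choose a similarity that carries one finite disc of the first pattern, with its contact points, to its counterpart in the second. If the similarity does this for a node $a$, it does so for each finite $b\sim a$. This is because $D_b$ is orthogonal to $D_a$ at two known points, and its other contact points are found by laying off the known angles.

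So the similarity matches all contact points in the plane. It fixes $p_2$ and $p_3$. It also preserves the sides of their line $\partial D_{f_0}$, because $H$ is the same for both cages. Hence it is the identity. Finally, the contact points determine the forms $y_f$, by Lemma 2(A), and so they determine the cage. ∎

**Proof of the Theorem.** By Proposition 4 and Lemmas 5 and 6, $N_\sigma=1$ for every egg, every triple and both signs. ∎

## 6. The space of cages

The remaining assertions in the introduction of [LZ], including Schramm's theorem, follow at once.

**Corollary.** *The cages of one orientation around $K$ form a space homeomorphic to $PSL(2,\mathbb C)$. Those contained in $\mathbb R^3$ form a nonempty open subset.*

*Proof.* By the Theorem and Step 2, the marked contact points give a homeomorphism onto the space of distinct triples in $\partial K\cong S^2$. That space is homeomorphic to $PSL(2,\mathbb C)$.

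A cage lies in $\mathbb R^3$ exactly when the coordinate $z_0$ is positive at all its vertex vectors $x_v\in C$. This is an open condition. To satisfy it, choose $p_1,p_2,p_3$ whose outer unit normals sum to zero. With suitable scaling,
$$T_{e_1}+T_{e_2}+T_{e_3}=-z_0.$$
By (2), $T_{e_i}(x_v)\le0$, with equality only if $v\in e_i$. No vertex lies on all three marked edges. So $z_0>0$ at every vertex. ∎
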